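# The Plancherel formula for the minimal representation of $O(p,q)$ restricted to $O(p',q')\times O(p'',q'')$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Ørsted realized the minimal representation of $O(p,q)$ on the solutions of the Yamabe equation. They decomposed it under $O(p',q')\times O(p'',q'')$ when one factor is compact, and constructed part of the discrete spectrum otherwise. We find the whole branching law when both factors are non-compact, together with a Parseval–Plancherel formula. The discrete spectrum is spanned by the solutions supported on one side of a null hypersurface. The continuous spectrum is obtained by restricting a solution to this hypersurface and taking a Mellin transform, and its density is an elementary function.

**Contents**

§1. Introduction
§2. Representations on cones and hyperboloids
§3. Matrix coefficients of the oscillator representation
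§4. An integral formula for the inner product
§5. The branching law and the Parseval–Plancherel formula
§6. Supports and inversion

## §1. Introduction

**1.0.** Let $p,q\ge2$, and let $n=p+q\ge6$ be even. The group $G=O(p,q)$ acts conformally on $M=S^{p-1}\times S^{q-1}$, and hence on the kernel $V^{p,q}$ of the Yamabe operator. Kobayashi and Ørsted [10] showed that a Sobolev completion $\overline{V^{p,q}}$ is an irreducible unitary representation $\varpi^{p,q}$, the minimal representation of Kostant [13] and Binegar–Zierau [1]. Every subgroup
$$G'=O(p',q')\times O(p'',q''),\qquad p'+p''=p,\quad q'+q''=q,$$
acts isometrically on products of hyperboloids which are locally conformal to $M$. The purpose of this paper is to decompose $\varpi^{p,q}$ under $G'$, and to express its inner product in this geometry.

**1.1.** Let us recall what is known.

If one factor is compact, the branching law is discrete. It is given, with a Parseval formula, in [10, Theorem C] and [11].

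If both factors are non-compact, [10, Theorem D] (proved in [11, §9]) constructs discrete summands with parameter $\lambda>1$. The full discrete spectrum is left there as a conjecture, and the full Parseval–Plancherel formula as a problem (see the introduction of [11]).

Two families with a small non-compact factor are accessible from the $L^2$-model of [12]. For the factor $O(1,1)$, the group $G'$ acts geometrically in that model. For the factor $O(2,1)$, Frahm and Labriet [4] recently obtained the direct integral decomposition, up to coverings and connected components. For other small representations of $O(p,q)$, see Kobayashi [9] and Möllers–Oshima [15].

We treat factors of arbitrary signature, and we give the intertwining operators and the Plancherel density explicitly.

**1.2.** Write $\mathbb R^{p,q}=V_1\oplus V_2$, with quadratic form $Q(z)=Q_1(z_1)-Q_2(z_2)$. Here $Q_1$ has signature $(p',q')$ and $Q_2$ has signature $(q'',p'')$. Put
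$$n_i=\dim V_i,\qquad \rho_i=\tfrac{n_i}2-1,\qquad \epsilon_0=(-1)^{\frac{p-q}2}.$$
We assume throughout that
$$n_1\ge3,\quad\text{and either } n_2\ge3\text{ or }(p'',q'')=(1,1).\tag{1.2.1}$$
Up to the order of the factors, this excludes only the proper subgroups $G'$ with a factor $O(1)$ or $O(2)$, which are covered by [11].

We regard $F\in\overline{V^{p,q}}$ as a function on $\Xi=\{Q=0\}\setminus\{0\}$, homogeneous of degree $-\frac{n-4}2=-\rho_1-\rho_2$. For $\epsilon=\pm1$, let $F^\epsilon$ be its component of parity $\epsilon$ in $z_1$. Set
$$X_i^\pm=\{Q_i=\pm1\},\qquad M_\pm=X_1^\pm\times X_2^\pm\subset\Xi,\qquad \Xi_i=\{Q_i=0\}\setminus\{0\}.$$
The open cones $\mathbb R_+M_\pm$ fill $\Xi$ up to a null set, and the null hypersurface $\Xi_1\times\Xi_2$ lies between them. Let $B_i\subset\Xi_i$ be the product of the two unit spheres. All spheres and hyperboloids carry their standard volume elements.

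**1.3.** The representations in the first theorem are recalled in §2.2. The $\pi_{\pm,\lambda}$ are the discrete series for hyperboloids, and $I(\nu,\epsilon)$ is the unitary degenerate principal series. For $l,m\ge1$ the parameter set is
$$A(l,m)=\{\lambda\in\mathbb Z+\tfrac{l+m}2:\lambda>0\}\quad(l\ge2),\qquad A(1,m)=\emptyset .$$
We also put $A(l,0)=\frac l2-1+\mathbb N$ and $A(0,l)=\emptyset$ for $l\ge3$.

**Theorem A** (branching law). *The restriction $\varpi^{p,q}|_{G'}$ is multiplicity-free, and is equivalent to*
$$
\begin{aligned}
&\bigoplus_{\lambda\in A(p',q')\cap A(q'',p'')}\pi^{p',q'}_{+,\lambda}\boxtimes\pi^{p'',q''}_{-,\lambda}
\ \oplus\bigoplus_{\lambda\in A(q',p')\cap A(p'',q'')}\pi^{p',q'}_{-,\lambda}\boxtimes\pi^{p'',q''}_{+,\lambda}\\
&\qquad\oplus\ \bigoplus_{\epsilon=\pm1}\int_{(0,\infty)}^\oplus I^{p',q'}(\nu,\epsilon)\boxtimes I^{p'',q''}(-\nu,\epsilon\epsilon_0)\,d\nu .
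\end{aligned}
$$
*The integral is omitted if one factor is compact.*

Thus, when both factors are non-compact, the series of [10, Theorem D] must be extended to $\lambda=\frac12$ or $1$, according to parity. No other discrete summand occurs.

**1.4.** The summands in the first line are realized as closed subspaces $\mathcal E_{+,\lambda}\subset L^2(M_+)$ and $\mathcal E_{-,\lambda}\subset L^2(M_-)$, respectively. For $F\in V^{p,q}$ we define $P_{\pm,\lambda}F\in\mathcal E_{\pm,\lambda}$ and $R_\nu F$ by
$$\langle P_{\pm,\lambda}F,\eta_1\otimes\eta_2\rangle=\int_{M_\pm}F\;\overline{\eta_1\otimes\eta_2}\qquad(\eta_1\otimes\eta_2\in\mathcal E_{\pm,\lambda}),\tag{1.4.1}$$
$$R_\nu F(\xi_1,\xi_2)=\int_0^\infty F(s\xi_1,\xi_2)\,s^{\rho_1+i\nu}\,\frac{ds}s\qquad(\xi_i\in\Xi_i,\ \nu>0).\tag{1.4.2}$$
Convergence, and the regularization needed when $n_2=2$, are discussed in §2.3.

**Theorem B** (Parseval–Plancherel formula). *For every $F\in V^{p,q}$ the elements $P_{\pm,\lambda}F$ exist, and*
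$$\|F\|^2=\sum_{\pm}\sum_\lambda\lambda\,\|P_{\pm,\lambda}F\|^2_{L^2(M_\pm)}+\sum_{\epsilon=\pm1}\int_0^\infty\|R_\nu F^\epsilon\|^2_{L^2(B_1\times B_2)}\,\mu_\epsilon(\nu)\,d\nu,$$
*where*
$$\mu_\epsilon(\nu)=\frac\nu2\cdot\frac{\sinh\pi\nu}{\cosh\pi\nu+\epsilon\cos\frac{\pi(p'-q')}2}.$$
*The map $F\mapsto(P_{\pm,\lambda}F,\,R_\nu F^\epsilon)$ extends to a unitary $G'$-equivalence $U$ from $\overline{V^{p,q}}$ onto the space in Theorem A, equipped with the norm on the right side.*

For $G'=O(p)\times O(q)$ this is the norm of [10, Theorem 3.9]. For $p''=0$ and $q''\ge3$ it is the Parseval formula of [11].

**1.5.** The next theorem describes the discrete spectrum geometrically.

**Theorem C** (supports).

1) *On $\mathcal E_{\pm,\lambda}$, the map $U^{-1}$ is homogeneous extension to $\mathbb R_+M_\pm$, followed by extension by zero.*

2) *An element of $\overline{V^{p,q}}$ vanishes almost everywhere on $M_\mp$ if and only if it belongs to $U^{-1}(\bigoplus_\lambda\mathcal E_{\pm,\lambda})$. In particular, if both factors are non-compact, restriction to $M_+$ is injective if and only if $\min(q',p'')=1$.*

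3) *An element of $V^{p,q}$ belongs to the discrete part if and only if it vanishes on $\Xi_1\times\Xi_2$.*

An inversion formula is given in Theorem 6.2.

**1.6.** The proof uses the dual pair $(O(p,q),SL(2,\mathbb R))$, and several of its ingredients are due to others.

- That $\varpi^{p,q}$ corresponds to the trivial representation is due to Howe–Tan [7] and Zhu–Huang [23]. The use of a see-saw is suggested in the introduction of [10], and it predicts the shape of Theorem A.
- Inner products defined by integrating matrix coefficients are due to Li [14].
- The relation between hyperboloids and $SL(2,\mathbb R)$ is due to Rallis–Schiffmann [18] and Howe [5]. See Sakellaridis [19] for the role of the Plancherel measure in Howe duality.

The step that leads to Theorems B and C is to identify each term of the Plancherel formula of the metaplectic group with an integral of the solution $F$ itself.

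**1.7.** Section 2 collects the facts we need on $O(p,q)$. Section 3 computes the Fourier transform of matrix coefficients of the oscillator representation, and Section 4 expresses the inner product of $\varpi^{p,q}$ by such coefficients. Theorems A and B are proved in Section 5, and Theorem C in Section 6.

Notation: $\mathbb N=\{0,1,2,\dots\}$, $\mathbb R_+=(0,\infty)$ and $d^\times r=dr/r$. Inner products are linear in the first variable.

## §2. Representations on cones and hyperboloids

**2.1.** In this section we fix the representations and check the definitions of §1.4. Let $\mathcal H^a(\mathbb R^p)$ be the space of spherical harmonics of degree $a$, and let $K=O(p)\times O(q)$.

**Fact 2.1** ([10, Theorems 3.6.1 and 3.9, Lemma 3.7.1]). *The space $V^{p,q}$ is the closure in $C^\infty(M)$ of*
$$V^{p,q}_K=\bigoplus_{a+\frac p2=b+\frac q2}\mathcal H^a(\mathbb R^p)\boxtimes\mathcal H^b(\mathbb R^q).$$
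*The group $G$ acts by translation of the homogeneous extensions to $\Xi$. It preserves the inner product $(\ ,\ )$ which equals $(a+\frac p2-1)\langle\ ,\ \rangle_{L^2(M)}$ on each of these orthogonal summands. The completion $\overline{V^{p,q}}\subset L^2(M)$ is irreducible, and $-1\in G$ acts by $\epsilon_0$.*

**2.2.** Let $(V,Q)$ be a quadratic space of signature $(l,m)$ and dimension $d$, where $d\ge3$ or $(l,m)=(1,1)$. Put $\rho=\frac d2-1$, and define $X^\pm$, $\Xi$, $B$ for $V$ as in §1.2. Let $\Delta$ be the Laplacian of the metric induced by $\pm Q$ on $X^\pm$. For $\lambda>0$, set
$$L^2(X^\pm)_\lambda=\{\eta\in L^2(X^\pm):(\rho^2-\Delta)\eta=\lambda^2\eta\ \text{ as distributions}\}.$$
For $l,m\ge1$ and $\nu\in\mathbb R$, let $I^{l,m}(\nu,\epsilon)$ be the unitary representation on functions on $\Xi$ of degree $-\rho-i\nu$ and parity $\epsilon$, with the norm of $L^2(B)$.

**Fact 2.2.**

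1) ([3], [21]; see [9, §2].) *The space $L^2(X^+)_\lambda$ is non-zero exactly for $\lambda\in A(l,m)$, and $L^2(X^-)_\lambda$ exactly for $\lambda\in A(m,l)$. The resulting representations $\pi^{l,m}_{\pm,\lambda}$ of $O(l,m)$ are irreducible and mutually inequivalent.*

2) (See [7].) *The representation $I^{l,m}(\nu,\epsilon)$ is irreducible for real $\nu\neq0$.*

When $\min(l,m)=1$, statement (2) is the classical irreducibility of the spherical unitary principal series of the Lorentz group. For $O(1,1)$ it is immediate.

Since $Q_2$ has signature $(q'',p'')$, the spaces of §1.4 are
$$\mathcal E_{\pm,\lambda}=L^2(X_1^\pm)_\lambda\,\widehat\otimes\,L^2(X_2^\pm)_\lambda .$$

**2.3.** A function $F\in V^{p,q}$ need not be square integrable on $M_\pm$. However, $|F(u,v)|\le C\|F\|_{L^\infty(M)}(|u|+|v|)^{-\rho_1-\rho_2}$ there, so (1.4.1) converges absolutely by the following lemma. For $n_2=2$ all the spaces $\mathcal E_{\pm,\lambda}$ are zero.

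**Lemma 2.3.** *If $n_1,n_2\ge3$, the kernel $(|u|+|v|)^{-\rho_1-\rho_2}$ defines a bounded form on $L^2(X_1^\pm)\times L^2(X_2^\pm)$.*

*Proof.* The part of $X_i^\pm$ where $2^j\le|u|<2^{j+1}$ $(j\in\mathbb N)$ has volume $O(2^{2j\rho_i})$. Hence the $(j,j')$ block of the form has norm at most
$$C\,2^{j\rho_1+j'\rho_2-\max(j,j')(\rho_1+\rho_2)}\le C\,2^{-|j-j'|\min(\rho_1,\rho_2)}.$$
This matrix is bounded on $\ell^2$. ∎

Next, $s^{\rho_1}F(s\xi_1,\xi_2)=s^{-\rho_2}F(\xi_1,\xi_2/s)$. Therefore (1.4.2) converges and is holomorphic for $-\rho_2<\operatorname{Im}\nu<\rho_1$. If $\rho_2=0$, we continue it analytically to real $\nu\ne0$, by writing the integral over $s>1$ as
$$\int_1^\infty\bigl(F(\xi_1,\xi_2/s)-F(\xi_1,0)\bigr)s^{i\nu}\,d^\times s+\frac i\nu F(\xi_1,0).$$
In all cases $R_\nu F$ is real analytic in $\nu>0$. It has degree $-\rho_1-i\nu$ in $\xi_1$ and degree $-\rho_2+i\nu$ in $\xi_2$. Thus $F\mapsto R_\nu F^\epsilon$ is a $G'$-map from $V^{p,q}$ to $I^{p',q'}(\nu,\epsilon)\boxtimes I^{p'',q''}(-\nu,\epsilon\epsilon_0)$, continuous for the $C^\infty$-topology.

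## §3. Matrix coefficients of the oscillator representation

**3.1.** We first recall harmonic analysis on the double cover $S$ of $SL(2,\mathbb R)$. Let $\mathsf e,\mathsf h,\mathsf f$ be the standard basis of its Lie algebra, and put
$$n_x=\exp x\mathsf e,\quad a_r=\exp((\log r)\mathsf h),\quad k_\theta=\exp\theta(\mathsf e-\mathsf f),\quad Z=(\mathsf h-1)^2+4\mathsf{ef}.$$
The element $Z$ is central in the enveloping algebra. Let $dk$ be the invariant probability measure on $T=\{k_\theta\}$. We use the Haar measure
$$dg=\frac1{2\pi}\,dx\,\frac{dr}{r^3}\,dk\qquad(g=n_xa_rk).\tag{3.1.1}$$
Let $\|g\|$ be the operator norm of the image of $g$ in $SL(2,\mathbb R)$. The function $\|g\|^{-\kappa}$ is integrable for $\kappa>2$.

For $\nu\in\mathbb R$, let $\sigma_\nu$ act by right translation on the functions with $w(n_xa_rg)=r^{1+i\nu}w(g)$, normed by $L^2(T)$. Then $\sigma_\nu=\bigoplus_{\zeta^4=1}\sigma_{\nu,\zeta}$, where the central element $k_\pi$ acts on $\sigma_{\nu,\zeta}$ by $\zeta$. For $0<\lambda\in\frac12\mathbb Z$, let $D^\pm_\lambda$ be the discrete series with extreme $T$-weight $\pm(\lambda+1)$.

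**Fact 3.1** (Pukánszky [17]; see also Sally [20]).

1) *For $\nu\ne0$, $\sigma_{\nu,\zeta}$ is irreducible. The element $Z$ acts by $-\nu^2$ on $\sigma_\nu$ and by $\lambda^2$ on $D_\lambda^\pm$.*

2) *$D_\lambda^\pm$ is realized on $L^2(\mathbb R_+,dt)$, with $n_x$ acting by $e^{\pm ixt}$ and $a_r$ by $\alpha(t)\mapsto r\alpha(r^2t)$. These operators already act irreducibly. The formal degree is $\lambda$, that is,*
$$\int_S\langle D^\pm_\lambda(g)\alpha_1,\beta_1\rangle\overline{\langle D^\pm_\lambda(g)\alpha_2,\beta_2\rangle}\,dg=\lambda^{-1}\langle\alpha_1,\alpha_2\rangle\overline{\langle\beta_1,\beta_2\rangle}.\tag{3.1.2}$$

3) *For $c\in L^2(S)$, let $c^\pm_\lambda$ be its projection on the closed span of the matrix coefficients of $D_\lambda^\pm$. Then*
$$\|c\|^2=\sum_{\pm,\lambda}\|c_\lambda^\pm\|^2+\sum_\zeta\int_0^\infty\|\sigma_{\nu,\zeta}(c)\|_{HS}^2\,\frac{\nu\sinh\pi\nu}{2(\cosh\pi\nu+\operatorname{Re}\zeta)}\,d\nu .\tag{3.1.3}$$

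Write (3.1.2) in the coordinates (3.1.1), with $\alpha_1=\alpha_2$ and $\beta_1=\beta_2$, and apply the Euclidean Plancherel theorem in $x$. After polarization we obtain
$$\int_T\int_0^\infty (D^\pm_\lambda(k)\alpha_1)(t)\,\overline{(D^\pm_\lambda(k)\alpha_2)(t)}\,\frac{dt}{2t}\,dk=\lambda^{-1}\langle\alpha_1,\alpha_2\rangle.\tag{3.1.4}$$

**3.2.** Let $(V,Q)$ be as in §2.2, with bilinear form $[\ ,\ ]$ and Laplacian $\square$. The oscillator representation $\omega$ of $S$ on $L^2(V)$ commutes with $O(V)$ and acts smoothly on the Schwartz space $\mathcal S(V)$ (see [8]). It is given by
$$\omega(n_x)f=e^{ixQ/2}f,\qquad\omega(a_r)f(z)=r^{d/2}f(rz),\qquad\omega(k_\theta)=e^{i\theta(Q-\square)/2}.$$
In particular,
$$\omega(k_\pi)f(z)=e^{\frac{\pi i(l-m)}2}f(-z),\qquad\omega(k_{\pi/2})f(w)=\frac{e^{\frac{\pi i(l-m)}4}}{(2\pi)^{d/2}}\int_Ve^{i[z,w]}f(z)\,dz.\tag{3.2.1}$$

If $d\ge3$, put $\mathcal S^\circ(V)=\mathcal S(V)$. In signature $(1,1)$, put $\mathcal S^\circ(V)=H\mathcal S(V)$, where $H$ spans $\mathfrak o(1,1)$. The elements of $H\mathcal S(V)$ vanish at the origin, and they are dense in $L^2(V)$ because no non-zero $L^2$-function is $H$-invariant. In both cases $\mathcal S^\circ(V)$ is stable under $S\times O(V)$.

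For $f,h\in\mathcal S^\circ(V)$ and $b\in B$, we set
$$c_{f,h}(g)=\langle\omega(g)f,h\rangle,\qquad\mathcal M_\nu f(b)=\int_0^\infty f(rb)\,r^{\rho+i\nu}\,d^\times r .$$
The cone $\Xi$ carries the measure $d\xi=s^{2\rho}\,d^\times s\,db$, where $\xi=sb$. This is the measure $\delta(Q/2)\,dz$.

**Lemma 3.2.** *Let $f,h\in\mathcal S^\circ(V)$.*

1) *We have $|c_{f,h}(g)|\le C\|g\|^{-\max(d,3)/2}$. Hence $c_{f,h}\in L^2(S)$, and $c_{f,h}\in L^1(S)$ if $d\ge5$.*

2) *We have $\frac1{2\pi}\int_{\mathbb R}c_{f,h}(n_x)\,dx=\int_\Xi f\bar h\,d\xi$.*

3) *For almost every $\nu$, the operator $\sigma_\nu(c_{f,h})$ on $L^2(T)$ has the kernel*
$$(k,k')\mapsto\langle\mathcal M_\nu\omega(k')f,\ \mathcal M_\nu\omega(k)h\rangle_{L^2(B)}.$$

*If $Q$ is definite, the integrals over $\Xi$ and $B$ are zero.*

*Proof.* 1) For $r\ge1$ we have $c_{f,h}(a_r)=r^{-d/2}\int f(z)\overline{h(z/r)}\,dz=O(r^{-d/2})$. If $h(0)=0$, we gain a factor $r^{-1}$. These bounds are uniform on the $T$-orbits of $f$ and $h$, so the Cartan decomposition gives (1).

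2) Write $c_{f,h}(n_x)=\int e^{ixt}\Theta(t)\,dt$, where $\Theta(t)\,dt$ is the image of $f\bar h\,dz$ under $Q/2$. By (1) and Fourier inversion, $\Theta$ has a continuous version, whose value at $0$ is the left side of (2). If $Q$ is definite, $\Theta$ vanishes on a half-line, and we are done.

Otherwise we may assume $l\ge m\ge1$. For $t>0$, with $b=(b_+,b_-)$,
$$\Theta(t)=\int_0^\infty\!\!\int_B(f\bar h)\bigl(\sqrt{s^2+2t}\;b_+,\,sb_-\bigr)\,(s^2+2t)^{\frac l2-1}s^{m-1}\,db\,ds .$$
Let $t\downarrow0$ and use dominated convergence. When $l=m=1$, the domination uses $f(0)=0$.

3) For $c\in C_c(S)$, the kernel of $\sigma_\nu(c)$ is
$$\frac1{2\pi}\int_0^\infty\!\!\int_{\mathbb R}c(k^{-1}n_xa_rk')\,r^{i\nu-1}\,dx\,d^\times r.\tag{3.2.2}$$
Since $\|n_xa_r\|^2\asymp r^2+(1+x^2)r^{-2}$, we have
$$\iint\|n_xa_r\|^{-3/2}\,r^{-1}\,dx\,d^\times r\le C\int_0^\infty(r^2+r^{-2})^{-1/4}\,d^\times r<\infty .$$
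So cut-offs of $c_{f,h}$ converge in $L^2(S)$, and their kernels converge uniformly. Hence (3.2.2) holds for $c_{f,h}$, for almost every $\nu$. By (2), it equals
$$\int_B\iint(\omega(k')f)(rsb)\,\overline{(\omega(k)h)(sb)}\;r^{\rho+i\nu}s^{2\rho}\,d^\times r\,d^\times s\,db .$$
The substitution $r\mapsto r/s$ turns the inner integral into a product of two absolutely convergent Mellin integrals. This proves (3). ∎

**3.3.** For $u\in X^\pm$, put $\tilde f_\pm(t,u)=(2t)^{\rho/2}f(\sqrt{2t}\,u)$. This identifies $L^2(V)$ with $\bigoplus_\pm L^2(\mathbb R_+)\widehat\otimes L^2(X^\pm)$. The elements $n_x$ and $a_r$ act on the first factors as in Fact 3.1 (2). For $\eta\in L^2(X^\pm)$, write
$$f^\eta(t)=\int_{X^\pm}\tilde f_\pm(t,u)\,\overline{\eta(u)}\,du .$$
The first assertion below goes back to [5] and [18]. We include a proof that covers all our signatures.

**Lemma 3.3.** *The $D^\pm_\lambda$-isotypic subspace of $L^2(V)$ is $L^2(\mathbb R_+)\widehat\otimes L^2(X^\pm)_\lambda$, and $S$ acts on it by $D^\pm_\lambda\otimes1$. For $f,h\in\mathcal S^\circ(V)$,*
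$$(c_{f,h})^\pm_\lambda(g)=\sum_\eta\langle D_\lambda^\pm(g)f^\eta,h^\eta\rangle,$$
*where $\eta$ runs over an orthonormal basis of $L^2(X^\pm)_\lambda$.*

*Proof.* In any unitary representation of $S$, let $\Pi^\pm$ be the $D_\lambda^\pm$-isotypic projection, and let $\Pi$ be the projection on the $\lambda^2$-eigenspace of $Z$.

Let $E$ be the Euler operator. On $\mathcal S(V)$ we have $\omega(Z)=(E+\rho)^2-Q\square$. This is also the Casimir operator of $O(V)$, up to normalization and an additive constant, and it equals $\rho^2-\Delta$ in the coordinates $(t,u)$. A Casimir operator is essentially self-adjoint on any dense invariant space of smooth vectors (see [16]). So the self-adjoint operators defined by the two groups coincide, and
$$\Pi L^2(V)=\bigoplus_\pm L^2(\mathbb R_+)\widehat\otimes L^2(X^\pm)_\lambda.\tag{3.3.1}$$

Fix $f\in\mathcal S^\circ(V)$. Consider $L:h\mapsto\langle h,\omega(\cdot)f\rangle$ on its maximal domain, as an operator from $L^2(V)$ to $L^2(S)$. It is closed, its domain contains $\mathcal S^\circ(V)$, and it intertwines $\omega$ with the left regular representation. Its graph is a closed invariant subspace, so $L$ commutes with $\Pi$ and $\Pi^\pm$.

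On $L^2(S)$ we have $\Pi=\Pi^++\Pi^-$, by Fact 3.1. Hence the continuous function $L(\Pi-\Pi^+-\Pi^-)h$ is zero for $h\in\mathcal S^\circ(V)$. Evaluating at the identity and using density, we get $\Pi=\Pi^++\Pi^-$ on $L^2(V)$.

The sign of the spectrum of $\{n_x\}$ shows that $\Pi^\pm L^2(V)$ is the $\pm$ summand of (3.3.1). A unitary $S$-equivalence of this summand with a multiple of $D_\lambda^\pm$ commutes with $n_x$ and $a_r$. By Schur's lemma it acts on the second factor only. This proves the first assertion.

Finally, $\Pi^\pm L=L\Pi^\pm$ gives $(c_{f,h})_\lambda^\pm=\langle\omega(\cdot)f,\Pi^\pm h\rangle$, which is the stated sum. By (3.1.2), the sum converges absolutely in $L^2(S)$. ∎

## §4. An integral formula for the inner product

**4.1.** We now take $V=\mathbb R^{p,q}$, and compare Li's inner product with that of Fact 2.1, including the constant. For $\varphi\in\mathcal S(V)$, define
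$$J\varphi(\xi)=\int_T\int_0^\infty(\omega(k)\varphi)(r\xi)\,r^{\frac{n-4}2}\,d^\times r\,dk\qquad(\xi\in\Xi).\tag{4.1.1}$$
Since $n>4$, the integral of the absolute value is $O(|\xi|^{-(n-4)/2})$. The function $J\varphi$ is homogeneous of degree $-\frac{n-4}2$. The map $J$ commutes with $G$, and is continuous from $\mathcal S(V)$ to $C^\infty(M)$.

**Proposition 4.1.**

1) *$J$ maps $\mathcal S(V)$ into $V^{p,q}$. It maps the polynomial multiples of $e^{-|z|^2/2}$ onto $V_K^{p,q}$.*

2) *For $F\in\overline{V^{p,q}}$ and $\psi\in\mathcal S(V)$, we have $(F,J\psi)=\int_\Xi F\bar\psi\,d\xi$.*

3) *For $\varphi,\psi\in\mathcal S(V)$, we have $(J\varphi,J\psi)=\int_S\langle\omega(g)\varphi,\psi\rangle\,dg$.*

*Proof.* Write $z=(x,y)\in\mathbb R^p\times\mathbb R^q$. The polynomial multiples of the Gaussian are dense in $\mathcal S(V)$, and are spanned by the functions
$$\psi=Y_1(x)Y_2(y)\,L_j^{\lambda}(|x|^2)L_{j'}^{\lambda'}(|y|^2)\,e^{-|z|^2/2}.$$
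Here $Y_1,Y_2$ are harmonic and homogeneous of degrees $a,b$, the $L_j^\lambda$ are Laguerre polynomials, $\lambda=a+\frac p2-1$, and $\lambda'=b+\frac q2-1$. By continuity it suffices to check (1) and (2) on these functions.

The $T$-weight of $\psi$ is $\lambda+2j-\lambda'-2j'$. If it is not zero, then $J\psi=0$. If it is zero, then on $M$
$$J\psi=\tfrac12Y_1Y_2\int_0^\infty t^{\frac{\lambda+\lambda'}2-1}L_j^\lambda(t)L_{j'}^{\lambda'}(t)\,e^{-t}\,dt .$$
For $j>j'$, the integrand is $t^\lambda e^{-t}L^\lambda_j(t)$ times a polynomial of degree $j-1$, so the integral vanishes. The case $j<j'$ is symmetric. For $j=j'$ we have $\lambda=\lambda'>0$, and the identity $L_j^\lambda=\sum_{i\le j}L_i^{\lambda-1}$ gives
$$J\psi=\frac12\sum_{i\le j}\frac{\Gamma(i+\lambda)}{i!}\,Y_1Y_2=\frac{\Gamma(j+\lambda+1)}{2\lambda\,j!}\,Y_1Y_2 .$$
This proves (1).

On the other hand,
$$\int_\Xi F\bar\psi\,d\xi=\tfrac12\langle F,Y_1Y_2\rangle_{L^2(M)}\int_0^\infty t^{\frac{\lambda+\lambda'}2}L_j^\lambda(t)L_{j'}^{\lambda'}(t)\,e^{-t}\,dt .$$
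The first factor vanishes unless $\lambda=\lambda'$. In that case the integral is $\delta_{jj'}\Gamma(j+\lambda+1)/j!$. Comparison with Fact 2.1 gives (2).

The integral in (3) converges absolutely by Lemma 3.2 (1). Use (3.1.1), and integrate first in $x$ by Lemma 3.2 (2). The result is $\int_\Xi(J\varphi)\bar\psi\,d\xi$, so (3) follows from (2). ∎

## §5. The branching law and the Parseval–Plancherel formula

**5.1.** This section proves Theorems A and B. We construct an isometry $U$, show that it is onto, and then identify its components.

Let $\omega_i$ be the oscillator representation of $(V_i,Q_i)$. Then $\omega(g)(f_1\otimes\bar f_2)=\omega_1(g)f_1\otimes\overline{\omega_2(g)f_2}$. Let $\mathcal D$ be the span of the vectors $J(f_1\otimes\bar f_2)$ with $f_i\in\mathcal S^\circ(V_i)$. It is stable under $G'$.

**Lemma 5.1.** *The space $\mathcal D$ contains $V_K^{p,q}$ if $n_2\ge3$, and contains $HV_K^{p,q}$ if $n_2=2$. It is dense in $\overline{V^{p,q}}$.*

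*Proof.* The inclusions follow from Proposition 4.1 (1) and the equivariance of $J$. It remains to prove density for $n_2=2$. Since $V_K^{p,q}$ is a core for $H$, a vector orthogonal to $HV^{p,q}_K$ is fixed by $\exp\mathbb RH$. By the Howe–Moore theorem [6], it is fixed by the identity component of $G$. It is therefore zero, because $\varpi^{p,q}$ is irreducible and infinite-dimensional. ∎

**5.2.** Let $\mathcal K=\mathcal K_{\rm disc}\oplus\mathcal K_{\rm cont}$ be the space in Theorem A, normed as in Theorem B. For $\varphi=f_1\otimes\bar f_2$, define a function on $M_\pm$ by
$$\Lambda_\pm\varphi(u,v)=\int_0^\infty\varphi(ru,rv)\,r^{\rho_1+\rho_2+1}\,dr=\int_0^\infty\tilde f_{1,\pm}(t,u)\,\overline{\tilde f_{2,\pm}(t,v)}\,dt .$$
Its $L^2$-norm is at most $\|f_1\|\,\|f_2\|$, and
$$\langle\Lambda_\pm\varphi,\eta_1\otimes\bar\eta_2\rangle=\langle f_1^{\eta_1},f_2^{\eta_2}\rangle.\tag{5.2.1}$$
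Let $\Lambda_{\pm,\lambda}\varphi$ be its orthogonal projection on $\mathcal E_{\pm,\lambda}$.

**Proposition 5.2.** *There is a $G'$-equivariant isometry $U:\overline{V^{p,q}}\to\mathcal K$ such that*
$$UJ\varphi=\bigl(\lambda^{-1}\Lambda_{\pm,\lambda}\varphi,\ R_\nu(J\varphi)^\epsilon\bigr)\qquad(\varphi=f_1\otimes\bar f_2,\ f_i\in\mathcal S^\circ(V_i)).$$

*Proof.* Let $\psi=h_1\otimes\bar h_2$ be a second such function, and put $c_i=c_{f_i,h_i}\in L^2(S)$. By Proposition 4.1 (3),
$$(J\varphi,J\psi)=\langle c_1,c_2\rangle_{L^2(S)}.$$
We expand the right side by (3.1.3).

By Lemma 3.3, (3.1.2) and (5.2.1), the term belonging to $D_\lambda^\pm$ is
$$\lambda^{-1}\sum_{\eta_1,\eta_2}\langle f_1^{\eta_1},f_2^{\eta_2}\rangle\overline{\langle h_1^{\eta_1},h_2^{\eta_2}\rangle}=\lambda\,\langle\lambda^{-1}\Lambda_{\pm,\lambda}\varphi,\ \lambda^{-1}\Lambda_{\pm,\lambda}\psi\rangle .$$

For the continuous terms, insert (4.1.1) into (1.4.2), and substitute $r_1=rs$, $r_2=r$. The integrals converge absolutely, and we obtain
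$$R_\nu J\varphi(b_1,b_2)=\int_T(\mathcal M_\nu\omega_1(k)f_1)(b_1)\ \overline{(\mathcal M_\nu\omega_2(k)f_2)(b_2)}\,dk.\tag{5.2.2}$$
No regularization is needed when $n_2=2$, since then $J\varphi(\xi_1,0)=0$. Lemma 3.2 (3) and Fubini's theorem on $T\times T\times B_1\times B_2$ now give
$$\langle\sigma_\nu(c_1),\sigma_\nu(c_2)\rangle_{HS}=\langle R_\nu J\varphi,R_\nu J\psi\rangle_{L^2(B_1\times B_2)}.$$

We may assume that each of $f_1,h_1$ is even or odd. If their parities differ, then $c_1=0$ and all terms vanish. If both have parity $\epsilon$, then so do $J\varphi$ and $J\psi$ in $z_1$. By (3.2.1), $\sigma_{\nu,\zeta}(c_1)$ is then zero unless $\bar\zeta=\epsilon e^{\pi i(p'-q')/2}$. For this $\zeta$, the density in (3.1.3) is $\mu_\epsilon(\nu)$.

Thus the stated formula preserves inner products. It therefore defines a linear isometry on $\mathcal D$, which is visibly equivariant. It extends to $\overline{V^{p,q}}$ by Lemma 5.1. ∎

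**5.3.** The constituents of $\mathcal K$ are irreducible by Fact 2.2. They are mutually inequivalent, by Fact 2.2 (1) together with the action of the Casimir operator and of the element $-1$ of $O(V_1)$. Since $G'$ is of type I, every closed invariant subspace of $\mathcal K$ consists of all vectors supported on some Borel set of parameters ([2, §8.6]).

For $\delta=\pm$, let $W_\delta$ be the closed span of the vectors $J(f_1\otimes\bar f_2)$ with $f_1\in C_c^\infty(\{\delta Q_1>0\})$ and $f_2\in\mathcal S^\circ(V_2)$. This space is $G'$-invariant.

**Proposition 5.3.** *We have $U(W_\delta)\supset\mathcal K_{\rm cont}$ for each sign $\delta$, and $U$ is onto.*

*Proof.* For the first assertion we may assume that both factors are non-compact. Fix $\epsilon$ and $b_i\in B_i$.

Neither $\cos[z,b_1]$ nor $\sin[z,b_1]$ vanishes on an open set. By (3.2.1), there is thus an $f_1\in C_c^\infty(\{\delta Q_1>0\})$ of parity $\epsilon$ with $(\omega_1(k_{\pi/2})f_1)(b_1)\neq0$. Choose also $f_2\in\mathcal S^\circ(V_2)$ of parity $\epsilon\epsilon_0$ with $f_2(b_2)\ne0$.

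The Mellin transform is injective and is analytic in $\nu$. Hence, for some $\nu>0$, both functions
$$w_i(g)=(\mathcal M_\nu\omega_i(g)f_i)(b_i)\qquad(i=1,2)$$
are non-zero. They satisfy $w_i(n_xa_rg)=r^{1-i\nu}w_i(g)$. The element $k_\pi$ acts on both by the same scalar
$$\zeta=\epsilon e^{\pi i(p'-q')/2}=\epsilon\epsilon_0e^{\pi i(q''-p'')/2}.$$
So they lie in the same irreducible representation $\sigma_{-\nu,\zeta}$, and $\langle w_1,\sigma_{-\nu}(g)w_2\rangle\ne0$ for some $g\in S$.

By (5.2.2), this number is $R_\nu F(b_1,b_2)$, where
$$F=F^\epsilon=J\bigl(f_1\otimes\overline{\omega_2(g)f_2}\bigr)\in W_\delta .$$
By analyticity, $R_\nu F^\epsilon\ne0$ for almost every $\nu>0$. The description of invariant subspaces above gives $U(W_\delta)\supset\mathcal K_{\rm cont}$.

Now let $0\ne\eta_1\otimes\bar\eta_2\in\mathcal E_{\pm,\lambda}$, and take a unit vector $\alpha\in L^2(\mathbb R_+)$. If $f_i\in\mathcal S^\circ(V_i)$ is close to $\alpha\otimes\eta_i$ in $L^2(V_i)$, then (5.2.1) is non-zero. Hence the range of $U$ also contains $\mathcal E_{\pm,\lambda}$. ∎

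This proves Theorem A.

**5.4.** Theorem B now follows from the next statement.

**Proposition 5.4.** *For every $F\in V^{p,q}$, the discrete components of $UF$ satisfy (1.4.1), and its continuous components are $R_\nu F^\epsilon$ for almost every $\nu$.*

*Proof.* First let $F=J(f_1\otimes\bar f_2)\in\mathcal D$. Only the discrete components need checking. Let $\eta_i\in L^2(X_i^\pm)_\lambda$. The bound following (4.1.1) and Lemma 2.3 justify Fubini's theorem. By Lemma 3.3 we obtain
$$\int_{M_\pm}F(u,v)\,\overline{\eta_1(u)}\,\eta_2(v)\,du\,dv=\int_T\int_0^\infty(D^\pm_\lambda(k)f_1^{\eta_1})(t)\,\overline{(D^\pm_\lambda(k)f_2^{\eta_2})(t)}\,\frac{dt}{2t}\,dk .$$
By (3.1.4) and (5.2.1), this equals $\langle\lambda^{-1}\Lambda_{\pm,\lambda}(f_1\otimes\bar f_2),\eta_1\otimes\bar\eta_2\rangle$, as required.

Next let $F\in V^{p,q}_K$. If $n_2\ge3$, then $F\in\mathcal D$. If $n_2=2$, there is no discrete part, and $HF\in\mathcal D$. By equivariance, for almost every $\nu$,
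$$H\cdot(UF)(\nu,\epsilon)=(UHF)(\nu,\epsilon)=R_\nu(HF)^\epsilon=H\cdot R_\nu F^\epsilon .$$
The eigenvalues of $H$ on $I^{1,1}(-\nu,\epsilon\epsilon_0)$ are non-zero multiples of $\nu$, so we may cancel $H$.

Finally, let $F\in V^{p,q}$, and choose $F_j\in V_K^{p,q}$ converging to $F$ in $C^\infty(M)$. Then $UF_j\to UF$, and a subsequence converges for almost every $\nu$. The right sides of (1.4.1) and (1.4.2) converge by §2.3. This completes the proof. ∎

## §6. Supports and inversion

**6.1.** We now study $U^{-1}$, using Proposition 4.1 (2). On $\mathbb R_+M_\pm$, in the coordinates $\xi=(ru,rv)$, the measure is $d\xi=r^{n-3}\,dr\,du\,dv$.

*Proof of Theorem C.* 1) Let $\eta\in\mathcal E_{\pm,\lambda}$, let $F=U^{-1}\eta$, and let $\eta^0$ be the extension described in the statement. We may assume $n_2\ge3$. For $\psi=h_1\otimes\bar h_2$ with $h_i\in C_c^\infty(\{Q_i\ne0\})$, we have
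$$\int_\Xi F\bar\psi\,d\xi=(F,J\psi)=\lambda\langle\eta,\lambda^{-1}\Lambda_{\pm,\lambda}\psi\rangle=\langle\eta,\Lambda_\pm\psi\rangle=\int_\Xi\eta^0\bar\psi\,d\xi .$$
Hence $F=\eta^0$ almost everywhere.

2) Sufficiency follows from (1), since convergence in $\overline{V^{p,q}}$ implies convergence in $L^2(M)$.

Conversely, suppose that $F$ vanishes on $M_\mp$. Proposition 4.1 (2) gives $F\perp W_\mp$, so $UF\in\mathcal K_{\rm disc}$ by Proposition 5.3. Write $F=F_++F_-$ with $UF_\delta\in\bigoplus_\lambda\mathcal E_{\delta,\lambda}$. By (1), $F_\delta$ is the product of $F$ with the indicator function of $\mathbb R_+M_\delta$. Thus $F_\mp=0$. The last assertion follows from the definition of $A(l,m)$.

3) If $F$ vanishes on $\Xi_1\times\Xi_2$, then all $R_\nu F^\epsilon$ vanish. Conversely, suppose that $UF\in\mathcal K_{\rm disc}$. Then $R_\nu F=0$ for almost every $\nu>0$, and by analytic continuation also for $0<\operatorname{Im}\nu<\rho_1$. Injectivity of the Mellin transform gives $F=0$ on $\Xi_1\times\Xi_2$. ∎

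**6.2.** Suppose that both factors are non-compact and that $n_2\ge3$. Let $[\ ,\ ]$ be the bilinear form of $Q$, and regard $b_1,b_2$ as vectors in $\mathbb R^{p,q}$. For $w\in C^\infty(B_1\times B_2)$ and $Q_1(z_1)Q_2(z_2)\neq0$, define the Poisson transform
$$\mathcal P_\nu w(z)=\gamma(\nu)\lim_{\kappa\downarrow0}\int_{B_1\times B_2}w(b_1,b_2)\,(\kappa+i[z,b_1])^{-\rho_1+i\nu}(\kappa+i[z,b_2])^{-\rho_2-i\nu}\,db_1\,db_2,$$
where
$$\gamma(\nu)=2(2\pi)^{-n/2}e^{-\pi i(p-q)/4}\,\Gamma(\rho_1-i\nu)\Gamma(\rho_2+i\nu).$$
As $z_i$ is not null, the function $b_i\mapsto[z,b_i]$ on $B_i$ has non-zero differential at its zeros. The limit therefore exists locally uniformly in $z$.

**Theorem 6.2** (inversion). *For $F\in V^{p,q}$ we have, as distributions on $M_\pm$,*
$$F=\sum_\lambda P_{\pm,\lambda}F+\sum_\epsilon\int_0^\infty\mathcal P_\nu(R_\nu F^\epsilon)\,\mu_\epsilon(\nu)\,d\nu .$$

*Proof.* Let $F_c$ be the continuous part of $F$, and let $\psi\in C_c^\infty(\{Q_1Q_2\ne0\})$. By Proposition 4.1 (2) and Theorem B,
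$$\int_\Xi F_c\bar\psi\,d\xi=\sum_\epsilon\int_0^\infty\langle R_\nu F^\epsilon,R_\nu J\psi\rangle\,\mu_\epsilon(\nu)\,d\nu .$$
In view of Theorem C (1), it suffices to prove that
$$\langle w,R_\nu J\psi\rangle=\int_\Xi(\mathcal P_\nu w)\,\bar\psi\,d\xi\qquad\text{if } w(-b_1,-b_2)=\epsilon_0w(b_1,b_2).\tag{6.2.1}$$
Both sides vanish when $\psi$ has parity $-\epsilon_0$. So we may assume that it has parity $\epsilon_0$, that is, $\omega(k_\pi)\psi=\psi$. Put
$$\Psi(g)=\iint(\omega(g)\psi)(r_1b_1,r_2b_2)\,r_1^{\rho_1+i\nu}r_2^{\rho_2-i\nu}\,d^\times r_1\,d^\times r_2 .$$
Then $\Psi(n_xa_rg)=r^2\Psi(g)$.

In the Iwasawa decomposition $k_{\pi/2}n_x=n_{x'}a_rk_\theta$ we have $r^2=|d\theta/dx|=(1+x^2)^{-1}$, and $\theta$ covers an interval of length $\pi$. Hence
$$R_\nu J\psi(b_1,b_2)=\int_T\Psi(k)\,dk=\frac1\pi\int_{\mathbb R}\Psi(k_{\pi/2}n_x)\,dx .$$
The same homogeneity holds with absolute values, so the triple integral on the right converges absolutely. We may thus insert $e^{-\kappa(r_1+r_2)}$ and let $\kappa\downarrow0$ afterwards.

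Apply (3.2.1), integrate in $r_1$ and $r_2$, and then integrate in $x$ by Lemma 3.2 (2). The result is
$$\overline{\gamma(\nu)}\int_\Xi\psi(\xi)\,(\kappa-i[\xi,b_1])^{-\rho_1-i\nu}(\kappa-i[\xi,b_2])^{-\rho_2+i\nu}\,d\xi .$$
Pairing with $w$ and letting $\kappa\downarrow0$ gives (6.2.1). ∎

**6.3.** We close with an example that checks the constants.

**Example 6.3.** Let $G=O(5,5)$ and $G'=O(4,1)\times O(1,4)$, and let $F$ be the constant function $1$ on $M$. By Fact 2.1, $\|F\|^2=\frac32\operatorname{vol}(S^4)^2=\frac{32}3\pi^4$.

Parametrize $X_1^+\simeq X_2^+$ by $(e\cosh s,\sinh s)$ with $e\in S^3$ and $s\in\mathbb R$. The function $\eta=\cosh^{-2}s$ lies in $L^2(X_1^+)_{1/2}$ and spans its $O(4)\times O(1)$-fixed vectors. We find $\|\eta\|^2=2\pi^3$ and $\int_{M_+}F\cdot(\eta\otimes\eta)=8\pi^5$. Hence the term $\lambda=\frac12$ in Theorem B equals $8\pi^4$.

Moreover $R_\nu F=\pi^{-1/2}|\Gamma(\frac34+\frac{i\nu}2)|^2$ on $B_1\times B_2$. By Wilson's beta integral [22], the continuous term is
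$$8\pi^3\int_0^\infty\bigl|\Gamma(\tfrac34+\tfrac{i\nu}2)\bigr|^4\,\nu\tanh\pi\nu\,d\nu=\tfrac83\pi^4 .$$
The two terms add up to $\|F\|^2$. Thus three quarters of $\|F\|^2$ comes from the summand $\lambda=\frac12$, which lies outside the range of [10, Theorem D].

## References

Statements of [10]–[12] are numbered as in the arXiv versions.

[1] B. Binegar, R. Zierau, Unitarization of a singular representation of $SO(p,q)$, Comm. Math. Phys. 138 (1991).

[2] J. Dixmier, *$C^*$-algebras*, North-Holland, 1977.

[3] J. Faraut, Distributions sphériques sur les espaces hyperboliques, J. Math. Pures Appl. 58 (1979).

[4] J. Frahm, Q. Labriet, Exceptional theta correspondences via Plancherel formulas for rank one symmetric spaces, arXiv:2603.11401.

[5] R. Howe, On some results of Strichartz and of Rallis and Schiffman, J. Funct. Anal. 32 (1979).

[6] R. Howe, C. Moore, Asymptotic properties of unitary representations, J. Funct. Anal. 32 (1979).

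[7] R. Howe, E.-C. Tan, Homogeneous functions on light cones, Bull. Amer. Math. Soc. 28 (1993).

[8] R. Howe, E.-C. Tan, *Non-Abelian Harmonic Analysis*, Springer, 1992.

[9] T. Kobayashi, Branching laws of unitary representations associated to minimal elliptic orbits for indefinite orthogonal group $O(p,q)$, Adv. Math. 388 (2021); arXiv:1907.07994.

[10] T. Kobayashi, B. Ørsted, Analysis on the minimal representation of $O(p,q)$, I. Realization via conformal geometry, Adv. Math. 180 (2003); arXiv:math/0111083.

[11] T. Kobayashi, B. Ørsted, Analysis on the minimal representation of $O(p,q)$, II. Branching laws, Adv. Math. 180 (2003); arXiv:math/0111085.

[12] T. Kobayashi, B. Ørsted, Analysis on the minimal representation of $O(p,q)$, III. Ultrahyperbolic equations on $\mathbb R^{p-1,q-1}$, Adv. Math. 180 (2003); arXiv:math/0111086.

[13] B. Kostant, The vanishing of scalar curvature and the minimal representation of $SO(4,4)$, Progr. Math. 92, Birkhäuser, 1990.

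[14] J.-S. Li, Singular unitary representations of classical groups, Invent. Math. 97 (1989).

[15] J. Möllers, Y. Oshima, Restriction of most degenerate representations of $O(1,N)$ with respect to symmetric pairs, J. Math. Sci. Univ. Tokyo 22 (2015).

[16] N. S. Poulsen, On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups, J. Funct. Anal. 9 (1972).

[17] L. Pukánszky, The Plancherel formula for the universal covering group of $SL(R,2)$, Math. Ann. 156 (1964).

[18] S. Rallis, G. Schiffmann, Weil representation I. Intertwining distributions and discrete spectrum, Mem. Amer. Math. Soc. 231 (1980).

[19] Y. Sakellaridis, Plancherel decomposition of Howe duality and Euler factorization of automorphic functionals, arXiv:1610.06202.

[20] P. J. Sally, Analytic continuation of the irreducible unitary representations of the universal covering group of $SL(2,\mathbb R)$, Mem. Amer. Math. Soc. 69 (1967).

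[21] R. Strichartz, Harmonic analysis on hyperboloids, J. Funct. Anal. 12 (1973).

[22] J. A. Wilson, Some hypergeometric orthogonal polynomials, SIAM J. Math. Anal. 11 (1980).

[23] C.-B. Zhu, J.-S. Huang, On certain small representations of indefinite orthogonal groups, Represent. Theory 1 (1997).
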